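# Plasmons in Quark-Gluon Plasma of Arbitrary Spheroidal Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the gluon collective modes of a hard-loop plasma whose momentum distribution is stretched or squeezed along one axis by an arbitrary finite amount. For every deformation and every wave vector, we prove that there are exactly six real modes, at most one pair of pure imaginary modes in each of the two polarization sectors, and no other modes. At oblique angles and finite anisotropy this classification has so far rested on numerical solutions. The proof uses confocal variables, in which the polarization tensor is expressed through divided differences of one elementary function. We also prove that the two coupled real branches never cross at oblique angles, and that the mixed instability has exactly one critical angle. The absence of complex modes is not a consequence of symmetry. A sufficiently thin oblate distribution with the same symmetries has growing oscillating modes if the kurtosis of its longitudinal velocity is below 7/3.

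## I. INTRODUCTION

The response of a quark-gluon plasma to a soft perturbation is governed by the singularities of the gluon propagator. The plasma produced in a heavy-ion collision is anisotropic in momentum space, and some of the poles describe growing fields. Any calculation that sums over the poles needs a complete list of them.

The standard model of the anisotropy is the spheroidal distribution of Romatschke and Strickland [1], who found its real and imaginary modes numerically. They later counted the modes by the Nyquist method for wave vectors along the axis and for infinite squeezing [2]. Infinitely deformed distributions were also studied by Arnold, Lenaghan and Moore [3]. The static propagator at any angle was given by Dumitru, Guo and Strickland [4].

The work closest to ours is that of Carrington, Deja and Mrówczyński [5], reviewed in [6]. They concluded that the spectrum always consists of 6, 8 or 10 modes, each pure real or pure imaginary. Their Nyquist analysis covers isotropic, weakly anisotropic and infinitely deformed plasmas, with winding numbers read from graphs. For finite deformation their conclusion is based on numerical solutions. Later studies of more general distributions [7–9] also solve the dispersion equations numerically.

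The difficulty at finite deformation is that longitudinal and transverse fields mix, and the absorptive part of the resulting $2\times2$ matrix need not have a definite sign. A pair of complex modes could therefore emerge from the Landau cut at nonzero frequency, leaving no trace in the static propagator. Oscillating Weibel modes are in fact known in counterstreaming plasmas [10].

In this paper we prove that this never happens for a spheroidal distribution, however strong the deformation. We also show that it does happen for other oblate distributions.

In Sec. II we formulate the problem and state the main result. The polarization tensor is computed in Sec. III, and its static limit is discussed in Sec. IV. Section V contains the central step, which excludes modes on the cut. The modes are counted in Sec. VI. Section VII treats thin oblate distributions, and Sec. VIII is a summary. Two inequalities are proved in the Appendix. We set $\hbar=c=1$ and use the metric $(+,-,-,-)$.

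## II. FORMULATION OF THE PROBLEM

### A. Momentum distributions

Let $K=(\omega,\mathbf k)$ with $\mathbf k=(k_x,0,k_z)=k(\sin\theta,0,\cos\theta)$ and $0\le\theta\le90^\circ$. Let $V=(1,\mathbf v)$ with $|\mathbf v|=1$. The hard-loop polarization tensor of massless partons is [3,5]

$$
\Pi^{\mu\nu}=\frac{m^2}{2}\Big\langle -g^{\mu\nu}+\frac{K^\mu V^\nu+V^\mu K^\nu}{K\cdot V}-\frac{K^2V^\mu V^\nu}{(K\cdot V)^2}\Big\rangle,\qquad m^2=g^2\!\int\!\frac{d^3p}{(2\pi)^3}\frac{f(\mathbf p)}{|\mathbf p|}. \tag{1}
$$

The brackets denote the normalized average with weight $f/|\mathbf p|$. For the spheroidal distribution $f\propto f_{\rm iso}(\sqrt{\mathbf p^2+\xi p_z^2})$, this is an angular average with weight $1/(1+\xi v_z^2)$. We use the parameter

$$
b=\frac{1-\xi}{1+\xi}.
$$

The plasma is oblate for $-1<b<1$ and prolate for $b>1$. The $\sigma$-distribution of [5] is included, with $b=1+2\sigma$.

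### B. Dispersion equations

On four-vectors orthogonal to $K$ we define an operator $H$ by

$$
e\cdot He'=-K^2\Big\langle\frac{(e\cdot V)(e'\cdot V)}{(K\cdot V)^2}\Big\rangle=K^2e^\mu e'^\nu\frac{\partial^2\Phi}{\partial K^\mu\partial K^\nu},\qquad \Phi=\langle\ln K\cdot V\rangle . \tag{2}
$$

Since $V^2=0$, its trace is 1. The $y$ direction is an eigenvector, with eigenvalue $h$. The remaining $2\times2$ block is called $H_G$, so that ${\rm Tr}\,H_G=1-h$.

On this space the inverse propagator equals $\frac{m^2}{2}(L-H)$, where $L=1-2K^2/m^2$. The dispersion functions of the $A$-modes and $G$-modes of [5] are therefore

$$
D_A\equiv\Delta_A^{-1}=-\frac{m^2}{2}(L-h),\qquad D_G\equiv\frac{\Delta_G^{-1}}{\omega^2}=\frac{m^4}{4K^2}\det(L-H_G). \tag{3}
$$

Here $\Delta_G^{-1}$ is the determinant of the $xz$ block of the inverse propagator. We have used the fact that the unit vectors along $x$ and $z$, projected orthogonally to $K$, have Gram determinant $\omega^2/K^2$.

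Both functions are analytic outside the cut $[-k,k]$ and behave as $\omega^2$ at infinity. They obey $D(-\omega)=D(\omega)$ and $D(\omega^*)=D(\omega)^*$. A *mode* is a zero in the cut plane, counted with multiplicity.

### C. Collective modes

The main result involves two thresholds $k_A^2$ and $k_G^2$, which can have either sign. They are given explicitly in Eq. (16).

**Theorem.** *Let $-1<\xi<\infty$, $k>0$ and $0\le\theta\le90^\circ$.*

1. *There are exactly two real $A$-modes and four real $G$-modes.*
2. *There is one pair of imaginary $A$-modes if $k^2<k_A^2$, and one pair of imaginary $G$-modes if $k^2<k_G^2$. There are no other modes.*
3. *If $\xi\neq0$ and $0<\theta<90^\circ$, the two positive $G$-modes are distinct. Moreover, neither $D_A$ nor $D_G$ vanishes on the edges of the cut for $0<|\omega|<k$.*
4. *One has $k_A^2>0$ exactly when $\xi>0$ and $\theta<90^\circ$. For each $\xi\ne0$ there is an angle $0<\theta_G<90^\circ$ such that $k_G^2>0$ exactly when $\theta<\theta_G$ (oblate plasma) or $\theta>\theta_G$ (prolate plasma).*

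We assume $\xi\neq0$ and $0<\theta<90^\circ$ in the derivation. The remaining cases are obtained as limits.

## III. POLARIZATION TENSOR

### A. Auxiliary functions

Let $\tau(z)={\rm arccosh}\,z$, and let $d\mu=dx/\sqrt{x^2-1}$ on $x>1$. The functions

$$
\phi(z)=\frac{\tau(z)}{\sqrt{z^2-1}}=\int\frac{d\mu}{x+z},\qquad \psi(z)=(z^2-1)\phi(z),
$$

as well as $\tau^2$, are analytic outside $(-\infty,-1]$. We write $\phi_z$ for $\phi(z)$, and similarly for $\tau$. For $z>-1$ the function $\phi$ is positive and decreasing, and $\phi(1)=1$. We need the relations

$$
(z^2-1)\phi'+z\phi=1,\qquad(\tau^2)'=2\phi,\qquad \phi(-x\pm i0)=-\phi_x\mp\frac{i\pi}{\sqrt{x^2-1}} . \tag{4}
$$

For $x\ge1$, the function $(x-1)\phi_x=\tau\tanh(\tau/2)$ is increasing, and $(x+1)\phi_x=\tau\coth(\tau/2)\ge2$.

Square brackets denote divided differences, for example $\phi[z,z']=(\phi_z-\phi_{z'})/(z-z')$. The second differences are

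$$
\phi[z_1,z_2,z_3]=\int\frac{d\mu}{\prod_i(x+z_i)},\qquad \psi[z_1,z_2,z_3]=\int\frac{(x^2-1)\,d\mu}{\prod_i(x+z_i)} . \tag{5}
$$

### B. Confocal variables

Following the classical construction of Jacobi's ellipsoidal coordinates, we introduce the matrix $Z={\rm diag}(-1,b,b,1)$ and define $z_1,z_2$ by

$$
G(x)\equiv K\cdot(x+Z)^{-1}K=\frac{\omega^2}{x-1}-\frac{k_x^2}{x+b}-\frac{k_z^2}{x+1}=\frac{K^2(x+z_1)(x+z_2)}{(x^2-1)(x+b)} . \tag{6}
$$

For real $\omega$, the numerator of the last expression has opposite signs at $x=-1$ and $x=-b$. Thus exactly one of the $z_j$ lies strictly between $b$ and 1. We call it $z_2=a$.

We can also write $(x-1)G=\omega^2-\Omega(x)^2$, where

$$
\Omega(x)^2=k_z^2\,\frac{x-1}{x+1}+k_x^2\,\frac{x-1}{x+b}
$$

increases from 0 to $k^2$ on $x\ge1$. Hence neither $z_j$ lies in $(-\infty,-1]$ when $\omega$ is off the cut.

For $0<\omega<k$ we have $z_1=-\zeta$, where $\zeta>1$ solves $\Omega(\zeta)=\omega$. With $\kappa^2=k^2-\omega^2$, the residues of (6) at $x=\pm1$ give

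$$
2(1+b)\omega^2=\kappa^2(\zeta-1)(1+a),\qquad 2(1-b)k_z^2=\kappa^2(\zeta+1)(1-a). \tag{7}
$$

### C. Angular average

We now show that $|\mathbf k\cdot\mathbf v|$ has the same distribution as $\Omega(x)$, when $x$ is distributed with the probability measure

$$
dP=\frac{d\mu}{\phi_b\,(x+b)} .
$$

Set $k=1$. We split $1/(1+\xi v_z^2)$ into the two fractions $1/(1\pm\sqrt{-\xi}\,v_z)$ and integrate over the azimuth around $\mathbf k$. The density of $\mathbf k\cdot\mathbf v$ at the value $\omega$ is then proportional to $R_+^{-1/2}+R_-^{-1/2}$, where the square roots have positive real parts and

$$
R_\pm=1+\xi(k_x^2-\omega^2)\pm2\sqrt{-\xi}\,\omega k_z=\frac{\kappa^2}{2(1+b)}\Big(\sqrt{(\zeta+1)(a+1)}\pm\sqrt{(\zeta-1)(a-1)}\Big)^2 .
$$

The second form follows from (7). The density is thus proportional to

$$
\frac{\sqrt{(\zeta+1)(a+1)}}{\kappa\,(\zeta+a)} . \tag{8}
$$

On the other hand, (6) gives $d\omega^2/d\zeta=-(\zeta-1)G'(\zeta)=\kappa^2(\zeta+a)/[(\zeta+1)(\zeta+b)]$. Therefore

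$$
\frac{dP}{d\omega}=\frac{2\omega}{\phi_b\,\kappa^2(\zeta+a)}\sqrt{\frac{\zeta+1}{\zeta-1}} .
$$

By the first relation (7), this too is proportional to (8). Both distributions are normalized, so they coincide.

The angular weight is even, so $\Phi=\frac12\langle\ln(\omega^2-(\mathbf k\cdot\mathbf v)^2)\rangle$ for $\omega>k$. We conclude that

$$
\Phi=\frac12\int dP\,\ln G(x)+{\rm const}. \tag{9}
$$

### D. Components of $H$

The vectors $e_j=(Z-z_j)^{-1}K$ are orthogonal to $K$ and to each other. Their squares are $e_j\cdot e_j=-G'(-z_j)=K^2/r_j$, where

$$
r_2=\frac{(z_2^2-1)(b-z_2)}{z_2-z_1}
$$

and $r_1$ follows by exchanging $z_1$ and $z_2$. The resolvent identity gives

$$
e_j\cdot(x+Z)^{-1}K=-\frac{G}{x+z_j},\qquad e_i\cdot(x+Z)^{-1}e_j=\frac{e_i\cdot e_j}{x+z_j}+\frac{G}{(x+z_i)(x+z_j)} .
$$

Inserting (9) into (2), we obtain

$$
e_i\cdot He_j=K^2\!\int\! dP\Big[\frac{e_i\cdot e_j}{(x+z_j)G}-\frac{1}{(x+z_i)(x+z_j)}\Big],\qquad h=K^2\!\int\!\frac{dP}{(x+b)G}.
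$$

These integrals are of the form (5). In particular, in the basis $e_1,e_2$ we have $\phi_bH_{22}=\psi[z_1,z_2,z_2]-r_2\phi[b,z_2,z_2]$. The derivatives are removed with $\psi'+(z^2-1)\phi'=2$, which follows from (4). The result is

$$
\begin{aligned}
\phi_b\,h&=\psi[z_1,z_2,b],\\
(z_2-z_1)\,\phi_b\,H_{22}&=2-\psi[z_1,z_2]-(z_2^2-1)\,\phi[z_2,b],\\
\phi_b^2\,H_{12}H_{21}&=r_1r_2\,\phi[z_1,z_2,b]^2,\\
H_{11}&=1-h-H_{22}.
\end{aligned} \tag{10}
$$

By analytic continuation, these formulas determine (3) in the whole cut plane.

### E. Values on the cut

On the upper edge of the cut, with $0<\omega<k$, we have $z_1=-\zeta-i0$. We abbreviate

$$
\zeta_a=\zeta+a,\quad \zeta_b=\zeta+b,\quad U=\frac{\zeta_b}{\zeta_a},\quad \ell=\zeta_a\phi_b,\quad p=\frac{1-a^2}{a-b},\quad q=\frac{1-b^2}{a-b},\quad s=\frac{\zeta^2-1}{\zeta_b}.
$$

All of these are positive, for both oblate and prolate plasmas. They obey

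$$
q=p+a+b,\qquad s=\zeta_a+p-q/U. \tag{11}
$$

The only complex quantity in (10) is

$$
w\equiv-\phi(z_1)=\frac{\tau_\zeta-i\pi}{\sqrt{\zeta^2-1}} . \tag{12}
$$

Writing out the divided differences, we find

$$
\ell h=S-sw,\qquad \ell H_{22}=t-Usw,\qquad \ell^2H_{12}H_{21}=-sp\,\big(j+(1-U)w\big)^2, \tag{13}
$$

with the real coefficients

$$
S=\frac{q\phi_b}{U}-p\phi_a,\qquad t=2+(2-U)p\phi_a-p\phi_b,\qquad j=\phi_b-U\phi_a. \tag{14}
$$

## IV. STATIC LIMIT

### A. Critical wave vectors

As $\omega\to0$ we have $\zeta\to1$ and $a\to1-(1-b)\cos^2\theta$. Also $sw\to0$ and $sw^2\to-\pi^2/(1+b)$. Equation (13) then gives $h=1+Y$, $H_{11}=-X$, $H_{22}=X-Y$ and $H_{12}H_{21}=C$, where

$$
X=\frac{2+(1-a)\phi_a}{(1+a)\phi_b},\qquad Y=\cot^2\theta\,\Big(1-\frac{\phi_a}{\phi_b}\Big),\qquad C=\frac{\pi^2(a-b)(1-a)}{(1+a)^3(1+b)\phi_b^2}. \tag{15}
$$

Since $C\ge0$, the eigenvalues of $H_G$ are real. By (5) and (10) we have $h>0$, so their sum is less than 1 and the smaller one is below $1/2$.

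The static value of $L$ is $1+2k^2/m^2$. It lies below $h$ when $k^2<k_A^2$, and below the larger eigenvalue of $H_G$ when $k^2<k_G^2$, where

$$
k_A^2=\frac{m^2}{2}\,Y,\qquad k_G^2=\frac{m^2}{2}\Big(\sqrt{(X-Y/2)^2+C}-\frac Y2-1\Big). \tag{16}
$$

These are the static poles of Refs. [1,4] in our variables. For $\xi\to\infty$ and $\xi\to-1$ they reproduce the critical wave vectors of the extreme distributions in [5]. Since $\phi$ decreases, $Y$ has the sign of $\xi$ for $\theta<90^\circ$, and it vanishes at $90^\circ$.

### B. Critical angle

A $\xi$-dependent critical angle of the $G$-mode instability was observed numerically in [11]. We prove that it is unique.

The condition $k_G^2>0$ is equivalent to $\mathcal D<0$, where

$$
\mathcal D(a)=\ell^2\det(1-H_G)=EM-\frac{\pi^2(a-b)(1-a)}{(1+a)(1+b)},
$$

$$
E=(1+a)\phi_b+2+(1-a)\phi_a,\qquad M=(1+a+p)\phi_b-2-(1-a+p)\phi_a .
$$

The angles $0$ and $90^\circ$ correspond to $a=b$ and $a=1$. The values there are

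$$
\mathcal D(b)=2(1+\phi_b)(1-b^2)\phi'_b,\qquad\mathcal D(1)=4(\phi_b^2-1).
$$

They have the signs of $-\xi$ and $\xi$, respectively. It therefore suffices to show that $\mathcal D$ is convex.

At fixed $b$, the function $\mathcal D(a)$ is analytic outside $(-\infty,-1]$ and is $O(|a|\ln|a|)$ at infinity. At $a=-1$ the term $-2\pi^2/(1+a)$ in $EM$ cancels the explicit pole, and the remaining singularity is integrable. Cauchy's formula and (4) give

$$
\mathcal D''(a)=2\int\frac{d\mu}{(x+a)^3}\Big[(1+x)\,{\rm Re}(M-E)-p\,{\rm Re}\,E\Big]_{a=-x}.
$$

In the bracket $p=(x^2-1)/(x+b)>0$. Since $(x+1)\phi_x\ge2$, we also have

$$
{\rm Re}\,E=2-(x+1)\phi_x-(x-1)\phi_b<0,\qquad {\rm Re}(M-E)=2(x+1)\phi_x-4+p(\phi_b+\phi_x)>0.
$$

Thus $\mathcal D''>0$, which proves part 4 of the theorem.

## V. ABSENCE OF MODES ON THE CUT

In this section we prove that *for $0<\omega<k$ the operator $H$ has no real eigenvalue $\lambda\ge1$.* Since $L>1$ on the cut, neither dispersion function can then vanish there.

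For $h$ the claim follows at once from (12) and (13). For $H_G$ we consider

$$
F\equiv\ell^2\det(\lambda-H_G)=\ell^2\lambda(\lambda-1)+\ell\lambda\,(S-sw)+F_0,
$$

$$
F_0=(t-Usw)\big(\ell-S-t+(1+U)sw\big)+sp\big(j+(1-U)w\big)^2 .
$$

This is a polynomial in $w$ with real coefficients. The coefficient of $w^2$ is

$$
s\big[p(1-U)^2-sU(1+U)\big]=\frac{sN}{\zeta_a},\qquad N\equiv(a-b)(\zeta-a)-2(\zeta^2-1). \tag{17}
$$

### A. The case $N<0$

Treat $w$ for a moment as a free variable. At the real value of $w$ for which $H_{22}=\lambda$, we have $F=sp(j+(1-U)w)^2\ge0$. The leading coefficient of $F$ is negative, so both of its roots are real. The physical value (12) is not real, and hence $F\ne0$.

### B. The case $N\ge0$

This case includes the region where the absorptive part is indefinite. We compare the phase of $F$ with that of $h$. Using ${\rm Re}\,w=\phi_\zeta$ and $s|w|^2=(\tau_\zeta^2+\pi^2)/\zeta_b$, we find

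$$
{\rm Im}\big[F\,(S-sw^*)\big]=s\,({\rm Im}\,w)\,\big[\ell^2\lambda(\lambda-1)+T\big], \tag{18}
$$

where

$$
T=T_0+\frac{N}{\zeta_a}\Big(2\phi_\zeta S-\frac{\tau_\zeta^2+\pi^2}{\zeta_b}\Big),
$$

$$
T_0=t(\ell-t)+US(2t+S-\ell)+spj^2+2p(1-U)jS .
$$

It is enough to show that $T>0$. Substituting (14) and using (11) gives

$$
\begin{aligned}
T_0={}&-4-8p\phi_a+2(\zeta_a+2p+2q)\phi_b+4p(a+p)\phi_a\phi_b\\
&+q\Big[\frac{p+q}{U}-4p-\zeta_a\Big]\phi_b^2+p\Big[sU^2-p(4-3U+U^2)\Big]\phi_a^2 .
\end{aligned}
$$

The two square brackets equal, respectively,

$$
\zeta-a-2p+\frac{N}{\zeta_b}\qquad\text{and}\qquad-(\zeta-a+2p)-\frac{N}{\zeta_a}.
$$

We now collect all terms that carry the factor $N$. Since $p\phi_a^2=-\tau_a^2/(a-b)$ and $q\phi_b^2=-\tau_b^2/(a-b)$, they form a divided difference:

$$
T=\Lambda+N\,\chi[a,b],\qquad \chi(z)\equiv\frac{2\phi_\zeta\,\psi(z)+\tau_z^2+\tau_\zeta^2+\pi^2}{\zeta+z}. \tag{19}
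$$

With the identity $(a+p)^2-pq=1$, the remaining terms can be written as

$$
\tfrac12\Lambda=\phi_b^2+2b\phi_b+2-(2-y)^2+(\zeta-a)(\phi_b+\bar\phi), \tag{20}
$$

$$
y\equiv(a+p)\phi_b-p\phi_a,\qquad \bar\phi\equiv\frac{q\phi_b^2-p\phi_a^2}{2}=\frac1{a-b}\int_b^a\phi(z)\,dz .
$$

In the Appendix we prove that $\Lambda>0$ and $\chi[a,b]>0$ for all allowed values of the parameters. Thus $T>0$ when $N\ge0$, and (18) shows that $F\neq0$.

## VI. NYQUIST ANALYSIS

We first bound the number of modes from above. We then exhibit enough real and imaginary modes to reach the bound.

### A. Ends of the cut

Let $u=\omega/k$. Let the indices $\parallel$ and $\perp$ denote the directions in the $xz$ plane along and across $\mathbf k$. Equation (1) gives

$$
\frac{2\Pi_{\parallel\parallel}}{m^2}=u^2\Big\langle\frac{1-v_\parallel^2}{(u-v_\parallel)^2}\Big\rangle,\qquad
\frac{2\Pi_{\parallel\perp}}{m^2}=u\Big\langle\frac{v_\perp(1-uv_\parallel)}{(u-v_\parallel)^2}\Big\rangle,\qquad
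\frac{2\Pi_{\perp\perp}}{m^2}=1+\Big\langle\frac{(1-u^2)v_\perp^2}{(u-v_\parallel)^2}\Big\rangle .
$$

The last formula also holds for $\Pi_{yy}$, with $v_\perp$ replaced by $v_y$.

The weighted azimuthal averages of $1-v_\parallel^2$, $v_\perp$, $v_\perp^2$ and $v_y^2$ are smooth functions of $v_\parallel$ that vanish at $\pm1$. Hence $D_A$ and $D_G$ extend continuously to both edges of the open cut.

As $u\to1$ in the cut plane, integration by parts shows that $\Pi_{\perp\perp}$ and $\Pi_{yy}$ tend to $m^2/2$, that $\Pi_{\parallel\perp}$ stays bounded, and that $\Pi_{\parallel\parallel}=-c_0\ln(u-1)+O(1)$. Here $c_0>0$, because the angular weight is positive. Consequently

$$
D_A\to-\frac{m^2}{2},\qquad D_G=-\frac{m^2c_0}{2k^2}\ln(u-1)+O(1).
$$

Small circles around $\omega=\pm k$ therefore contribute no change of phase. Equation (3) also shows that $h\to0$ and $\det(1-H_G)\to0$. The eigenvalues $h_1,h_2$ of $H_G$ thus tend to 0 and 1.

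### B. Upper bound

Suppose first that $k^2\ne k_A^2,k_G^2$. By Secs. IV and V, the dispersion functions have no zeros on the cut. Let $\delta$ be the change of the phase of $D$ along the upper edge, from $\omega=0$ to $\omega=k$. By symmetry all four half-edges contribute the same change. The argument principle then gives the number of modes as

$$
n=2+\frac{2\delta}{\pi}. \tag{21}
$$

By Sec. V, neither factor $L-h_j$ meets $(-\infty,0]$ for $0<\omega<k$. Up to a constant, the continuous phase of $D_G$ is therefore the sum of principal values

$$
{\rm Arg}(L-h_1)+{\rm Arg}(L-h_2).
$$

At $\omega\to k$ one factor tends to 1, so the limit of the sum is at most $\pi$. At $\omega\to0$ there are two possibilities.

- If $k^2>k_G^2$, both factors are positive and the sum tends to 0. Then $n_G\le4$.
- If $k^2<k_G^2$, one factor is positive and the limit of the sum is at least $-\pi$. Then $n_G\le6$.

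For $D_A$ there is a single factor $L-h$, which tends to 1 at $\omega=k$. In the same way, $n_A\le2$ for $k^2>k_A^2$ and $n_A\le4$ for $k^2<k_A^2$.

Zeros in the open cut plane survive small changes of the parameters, by Rouché's theorem. The thresholds (16) are continuous, so the bounds extend to $\xi=0$ and to $\theta=0,90^\circ$. For the same reason the smaller bound holds at each threshold.

### C. Real and imaginary modes

For real $\omega>k$ the inverse propagator is a real symmetric $3\times3$ matrix. It is negative definite as $\omega\to k$, by Sec. VI A, and positive definite as $\omega\to\infty$. Its $yy$ element and both ordered eigenvalues of its $xz$ block must therefore pass through zero. If these two eigenvalues vanish together, the whole block vanishes and $D_G$ has at least a double zero. Including negative frequencies, we have at least two real $A$-modes and four real $G$-modes.

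For $\omega=i\gamma$ both functions (3) are real and tend to $-\infty$ as $\gamma\to\infty$. At $\gamma=0$ we have $D_A>0$ if $k^2<k_A^2$, and $D_G>0$ if $k^2<k_G^2$. Each of these inequalities gives a pair of imaginary modes.

The modes so found exhaust the upper bounds. This proves parts 1 and 2.

Finally, the two positive $G$-modes can coincide only if $H_G$ is a multiple of the unit matrix. Take real $\omega>k$, $\xi\neq0$ and $0<\theta<90^\circ$. Then $z_1$ and $z_2$ are distinct and exceed $-1$. They also differ from $1$ and $b$, since the residues in (6) are nonzero. Equations (5) and (10) give $H_{12}H_{21}\ne0$. Together with Sec. V, this proves part 3 and completes the proof of the theorem.

## VII. THIN OBLATE DISTRIBUTIONS

We now show that axial symmetry, reflection symmetry and oblateness do not by themselves exclude complex modes.

Consider an axially symmetric weight in which $v_z$ is $\epsilon$ times a fixed, bounded, symmetrically distributed variable. Take $45^\circ<\theta<90^\circ$ and $0<\omega<k_x$. For small $\epsilon$ the quantities

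$$
\rho=\sqrt{k_x^2(1-v_z^2)-(\omega-k_zv_z)^2},\qquad \nu=\frac{\omega-k_zv_z}{\rho}
$$

are real on the support of the weight. On the upper edge of the cut, the azimuthal averages of $1/(K\cdot V)$, $1/(K\cdot V)^2$ and $v_y^2/(K\cdot V)^2$ around the $z$ axis are $-i/\rho$, $i\nu/\rho^2$ and $-(1+i\nu)/k_x^2$.

For $e=(e^0,0,0,e^3)$, Eq. (1) becomes $e\cdot\Pi e=-\frac{m^2}{2}\big(e\cdot e+iB(e,e)\big)$, with the real form

$$
B(e,e)=\Big\langle\frac{2(K\cdot e)(V\cdot e)}{\rho}+\frac{K^2(V\cdot e)^2\,\nu}{\rho^2}\Big\rangle .
$$

The unit vectors along the time and $z$ axes, projected orthogonally to $K$, have Gram determinant $k_x^2/K^2$. It follows that

$$
\mathcal R\equiv\frac{\det(1-H_G)}{h}=\frac{1+\det B+i(B_{00}-B_{33})}{1+i\langle\nu\rangle}. \tag{22}
$$

At $\epsilon=0$ this equals $1-k_z^2/(k_x^2-\omega^2)$. It has a simple zero on the cut, at $\omega_0=\sqrt{k_x^2-k_z^2}$. To see which way the zero moves for $\epsilon>0$, we compute ${\rm Im}\,\mathcal R$.

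First let $\omega<k_z$. Define

$$
c^2=\frac{k_z^2-\omega^2}{\kappa^2},\qquad\eta^2=\frac{k_z^2-\omega^2}{k_x^2},\qquad x=\frac{\nu}{c},
$$

so that $(k_z-\omega v_z)/\rho=\eta\sqrt{1+x^2}$. Evaluating $B$ on the vectors $(\omega,0,0,k_z)$ and $(k_z,0,0,\omega)$ gives

$$
\det B=\eta^2\big(I^2+\bar xI-J^2\big),\qquad B_{00}-B_{33}=c\,(\bar x-\eta^2I),
$$

where $\bar x=\langle x\rangle$, $I=\langle x+x^3\rangle$ and $J=\langle(1+x^2)^{3/2}\rangle$. Hence

$$
W\equiv\big(1+\langle\nu\rangle^2\big)\,{\rm Im}\,\mathcal R=c\eta^2\big[\bar x(J^2-I^2-\bar xI)-I\big].
$$

Let $x_n$ be the central moments of $x$, and let $r^2=1+\bar x^2$. Then

$$
I=\bar xr^2+3\bar xx_2+x_3,\qquad J=r^3+\frac{3(1+2\bar x^2)}{2r}x_2+\frac{\bar x(3+2\bar x^2)}{2r^3}x_3+\frac{3x_4}{8r^5}+O(\epsilon^5).
$$

The terms of $W$ that are independent of the moments or linear in $x_2$ cancel. In terms of the central moments $\nu_n$ of $\nu$, we are left with

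$$
W=\frac{\kappa^2}{k_x^2}\Big[-\nu_3+\frac{3\langle\nu\rangle(\nu_4+3\nu_2^2)}{4(c^2+\langle\nu\rangle^2)}\Big]+O(\epsilon^5). \tag{23}
$$

By (22), the Taylor coefficients of $W$ in $\epsilon$ are analytic in $\omega$. Thus (23) holds for all $0<\omega<k_x$.

At $\omega=\omega_0$ and $v_z=0$ we have

$$
\kappa^2=2k_z^2,\qquad\nu=\frac{\omega_0}{k_z},\qquad c^2+\nu^2=\frac{k_x^2}{2k_z^2},\qquad\nu'=-\frac{k_x^2}{k_z^2},\qquad\nu''=\frac{4k_x^2\omega_0}{k_z^3},
$$

where primes denote derivatives with respect to $v_z$. To leading order, $\nu_2=\nu'^2\langle v_z^2\rangle$, $\nu_4=\nu'^4\langle v_z^4\rangle$ and $\nu_3=\frac32\nu'^2\nu''(\langle v_z^4\rangle-\langle v_z^2\rangle^2)$. This gives

$$
W=\frac{3k_x^4\omega_0}{k_z^5}\big(7\langle v_z^2\rangle^2-3\langle v_z^4\rangle\big)+O(\epsilon^5).
$$

The real and imaginary parts of (22) both continue analytically to a neighborhood of $\omega_0$. The real part has slope $-2\omega_0/k_z^2+O(\epsilon^2)$ there. The implicit function theorem therefore places the zero of $\mathcal R$ at

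$$
\frac{{\rm Re}\,\omega}{k}=\sqrt{-\cos2\theta}+O(\epsilon^2),\qquad
\frac{{\rm Im}\,\omega}{k}=\frac{3\sin^2\theta}{2\cos\theta}\big(7\langle v_z^2\rangle^2-3\langle v_z^4\rangle\big)+O(\epsilon^5). \tag{24}
$$

If the kurtosis $\langle v_z^4\rangle/\langle v_z^2\rangle^2$ is less than $7/3$ and $\epsilon$ is small, this zero lies in the upper half-plane, on the physical sheet. At fixed angle, $H$ depends only on $\omega/k$, while $L=1+O(k^2/m^2)$. By Rouché's theorem, $D_G$ has a nearby zero for all sufficiently small $k/m$.

This is a $G$-mode that both grows and oscillates. It occurs at angles where the infinitely squeezed plasma has no imaginary $G$-mode. The simplest example is a weight that is uniform in the band $|v_z|<\epsilon$, whose kurtosis is $9/5$.

## VIII. SUMMARY AND FINAL REMARKS

We have determined the number and type of plasmons for every finite spheroidal deformation and every wave vector. The result is collected in Table I, where $\Theta(x)=1$ for $x>0$ and $\Theta(x)=0$ otherwise.

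**Table I.** Number of modes at finite anisotropy.

| Distribution | Real modes | Imaginary modes | Other modes |
|---|---|---|---|
| prolate, $-1<\xi<0$ | 6 | $2\Theta(k_G^2-k^2)$ | 0 |
| isotropic | 6 | 0 | 0 |
| oblate, $0<\xi<\infty$ | 6 | $2\Theta(k_A^2-k^2)+2\Theta(k_G^2-k^2)$ | 0 |

For this family the static propagator detects every instability, and a search along the real and imaginary axes finds every mode. The avoided crossing, derived in [5] for the extremely oblate plasma at small angles, holds at all finite nonzero deformations and all oblique angles. Equation (24) shows that for other axially symmetric distributions a search along the two axes can miss unstable modes.

Our results concern the physical sheet of a homogeneous collisionless plasma of massless partons. They do not address collisions or the poles on neighboring sheets studied in [2].

## APPENDIX: POSITIVITY OF $\chi[a,b]$ AND $\Lambda$

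### 1. The divided difference

Fix $z=\cos\vartheta$ with $0<\vartheta<\pi$, and regard $\chi$ in (19) as a function of complex $\zeta$. At $\zeta=-z$ its numerator is

$$
-2\vartheta(\pi-\vartheta)-\vartheta^2-(\pi-\vartheta)^2+\pi^2=0 .
$$

Thus $\chi$ is analytic outside $(-\infty,-1]$. It vanishes at infinity and has an integrable singularity at $-1$.

At $\zeta=-x+i0$ we have $\tau_\zeta=\tau_x+i\pi$, and (4) gives ${\rm Im}\,\chi=-2\pi\,\psi[z,x]/\sqrt{x^2-1}$. Cauchy's formula yields

$$
\chi(z)=2\int d\mu\,\frac{\psi[z,x]}{x+\zeta}.
$$

For fixed $\zeta>1$ both sides are analytic in $z$, so the formula extends to all $z>-1$. By (5),

$$
\chi[a,b]=2\int d\mu\,\frac{\psi[a,b,x]}{x+\zeta}>0 .
$$

### 2. The function $\Lambda$

The quantity $y$ in (20) can be written as

$$
y=a\phi_b+(a^2-1)\,\phi[a,b]=\int\frac{d\mu}{x+b}\;\frac{ax+1}{x+a}. \tag{A1}
$$

At $a=b$ it equals 1, by (4). Subtracting (A1) from this value gives

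$$
\varepsilon\equiv1-y=(b-a)\int\frac{(x^2-1)\,d\mu}{(x+a)(x+b)^2}. \tag{A2}
$$

*Oblate plasma, $-1<b<a<1$.* Equation (A2) gives $y>1$, and (A1) gives $y<\phi_b$. Hence $-1<y-2<\phi_b+b$, and

$$
(2-y)^2<(\phi_b+b)^2+1<\phi_b^2+2b\phi_b+2 .
$$

The last term of (20) is positive because $\zeta>a$. Therefore $\Lambda>0$.

*Prolate plasma, $1<a<b$.* Equations (A1) and (A2) give $0<\varepsilon<1$. Using $\sqrt{x^2-1}<x+a$ in (A2), we also get $\varepsilon<(b-a)/(b+1)$. Hence

$$
(b-a)\phi_b>\varepsilon\,(b+1)\phi_b\ge2\varepsilon .
$$

Since $(z-1)\phi_z$ increases, $(a-1)\bar\phi\le(b-1)\phi_b$. Replacing $\zeta$ by 1 in (20), we obtain

$$
\tfrac12\Lambda\ge(1+\phi_b)^2+(b-a)\phi_b-2\varepsilon-\varepsilon^2>(1+\phi_b)^2-\varepsilon^2>0 .
$$
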